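\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.75in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\He}{He}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
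\newtheorem{notation}[thm]{Notation}

\title[Sharp theta asymptotics by sprinkling]{A Short Proof of the Sharp Asymptotics for the Lov\'asz Number of Random Circulant Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the circulant graph $G_n$ on $n$ vertices in which each cyclic distance is selected independently with probability $1/2$. Chen, Hu, Hu, Wang and Yang recently proved that its expected Lov\'asz number is $(1+o(1))\sqrt n$ along odd $n$. We give a short self-contained proof, which covers even $n$ as well. The new ingredient is a sprinkling argument, which repairs an approximate dual certificate at a cost independent of $n$. A certificate of small constant accuracy is therefore enough. We obtain one from a contraction and analyze it by a Wick formula for trees of bounded size. The proof needs no restricted isometry estimate, interior smoothing, growing-degree comparison or exceptional-event bound.
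\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Lov\'asz number $\theta(G)$ is a semidefinite upper bound for the independence number and the Shannon capacity of a graph \cite{Lov79}. For a circulant graph, the Fourier transform turns it into a linear program over nonnegative functions with prescribed Fourier zeros. This paper concerns the value of that program when the zeros are random.

\medskip
\noindent\textbf{Random circulant graphs and the sharp constant.}
Select each cyclic distance in $\Z_n$ independently with probability $1/2$, and let $G_n$ join the pairs of vertices whose distance is selected. Bandeira, B\l{}asiok, Dmitriev, Faure, Kireeva and Kunisky \cite{BBDFKK25} showed that
\[
 \sqrt n\leq\E\theta(G_n)\leq C\sqrt{n\log\log n}
\]
for odd $n$, and conjectured that the lower bound is asymptotically exact; see also \cite[Conjecture~18]{BDLNR26}. Chen, Hu, Hu, Wang and Yang \cite{CHHWY26} proved the conjecture. Shortly before, Potechin and Xu \cite{PX26} had found the same constant for the Erd\H{o}s--R\'enyi graph $G(n,1/2)$.

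\medskip
\noindent\textbf{Why the known proof is long.}
The argument of \cite{CHHWY26}, which is the only earlier proof we know of, constructs an approximate solution of a nonlinear fixed-point equation. Turning it into a bound on $\E\theta(G_n)$ uses a restricted isometry estimate and a tail bound, and both lose powers of $\log n$. The residual must therefore be $o((\log n)^{-2})$ \cite[Proposition~11.1]{CHHWY26}. This accuracy is reached by an expansion in trees whose size grows with $n$. It requires Gaussian comparisons that are uniform in the degree, rates for Hermite approximation, and a tail bound for a branching process.

\medskip
\noindent\textbf{Main result.}
We show that the logarithmic losses can be avoided, and with them all of these estimates. The resulting proof does not depend on the parity of $n$.

\begin{thm}[Sharp asymptotics]\label{thm:main}
The random circulant graph of Definition~\ref{defn:model} satisfies
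\[
 \lim_{n\to\infty}\frac{\E\theta(G_n)}{\sqrt n}=1.
\]
\end{thm}

Restricted to odd $n$, this is \cite[Theorem~1.1]{CHHWY26}. The lower bound follows at once from complementation, so the work lies in the upper bound.

\medskip
\noindent\textbf{Proof strategy.}
Let $\psi$ be $\sqrt n$ times the indicator of $0\in\Z_n$. A pointwise inequality $\psi\leq c+h$, where $c$ is a constant and $h$ has only selected frequencies, certifies that $\theta(G_n)\leq c\sqrt n$. We work with approximate certificates $\psi\leq c+h+e$, and use three ideas.

\medskip
\noindent\textbf{Idea I: sprinkling repairs the error.}
Discard a small random fraction of the selected distances, and select fresh ones with probability $\delta$. We show that the fresh distances absorb both the error $e$ and the damage done to $h$, at a cost of
\[
 O\bigl(\delta^{1/4}\norm h_2+\delta^{-3/4}\norm e_2\bigr)
\]
in the constant $c$. Here norms refer to the uniform probability measure, and the bound does not depend on $n$. It follows from Khintchine's inequality and a recursion for a best constant.

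\medskip
\noindent\textbf{Idea II: damping supplies the certificate.}
Let $K$ be the operator that removes the mean of a function and changes the sign of its selected Fourier coefficients. By the contraction principle, the equation
\[
 f=(1-\delta)K(\psi+\abs f)
\]
has a solution for every graph. This solution gives an approximate certificate with $c$ close to one and $\norm e_2=O(\delta)$, provided that $f(0)=o(\sqrt n)$ and $\norm f_2=O(\norm f_1)$.

\medskip
\noindent\textbf{Idea III: one count gives the Gaussian limit.}
These two properties survive approximation in $L^2$, so it suffices to check them on trees of bounded size. We obtain all the joint moments that we need by counting labelings of a list of trees twice, once forwards and once backwards.

\medskip
\noindent\textbf{Relation to earlier methods.}
Our equation is a damped and unsmoothed form of the one in \cite[Section~4]{CHHWY26}. The tree fields, their Gaussian limit and the grafting principle are due to \cite[Section~7]{CHHWY26}. Lemma~\ref{lem:rank} and its proof come from there, and Lemma~\ref{lem:cov} is a shortened form of the covariance calculation there. The count in Proposition~\ref{prop:wick} takes the place of the exchangeable pairs, hypercontractivity and automorphism counts used in that section. For Wigner matrices, the correspondence between trees, Gaussian variables and Hermite polynomials was developed by Jones and Pesenti \cite{JP24}.

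The main new step is Section~\ref{sec:sprinkling}. Sprinkling is a standard device in random graph theory. Correcting a certificate with successive independent batches of samples is the idea of Gross's golfing scheme \cite{Gro11}, and our recursion is also in the spirit of the iterated random corrections of de~Leeuw, Kahane and Katznelson \cite{dLKK77}.

\medskip
\noindent\textbf{Scope and organization.}
We obtain no rate of convergence. No result of \cite{CHHWY26} is assumed. Apart from textbook analysis and probability, we quote only Lov\'asz's product formula, for the lower bound. Sections~\ref{sec:setup} and~\ref{sec:lp} set up the linear program, and Section~\ref{sec:sprinkling} repairs approximate certificates. Section~\ref{sec:trees} proves the Wick formula, Section~\ref{sec:fixed} constructs the certificate, and Section~\ref{sec:end} concludes.

\section{Model and Fourier notation}\label{sec:setup}

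We begin with the random graph and the Fourier operators attached to it.

\begin{defn}[Random distances and the Lov\'asz number]\label{defn:model}
Let $n\geq3$ and $\Delta=\{1,\ldots,\lfloor n/2\rfloor\}$. For $S\subseteq\Delta$, the graph $G_S$ on $\Z_n$ joins $i$ and $j$ when $i-j\in\pm S$. A subset of $\Delta$ is \emph{$p$-random} if it contains each element independently with probability $p$. Throughout, $D$ is $\frac12$-random and $G_n=G_D$. The Lov\'asz number is
\begin{equation}\label{eq:sdp}
 \theta(G)=\max\Bigl\{\sum_{i,j}X_{ij}:\ X\succeq0,\ \Tr X=1,\ X_{ij}=0\text{ on the edges of }G\Bigr\},
\end{equation}
where $X$ ranges over real symmetric matrices.
\end{defn}

\begin{notation}[Averages and norms]
For functions on $\Z_n$, write
\[
 \avg f=\frac1n\sum_kf(k),\qquad \inner fg=\avg{fg},\qquad \norm f_q=\avg{\abs f^q}^{1/q}.
\]
Products, absolute values and inequalities are pointwise, and the letters $e,f,g,h,u,y,z$ denote real functions. The symbol $\E$ never includes the average over $\Z_n$.
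\end{notation}

\begin{setup}[Fourier operators]
Let $\chi_d(k)=\exp(2\pi\mathrm idk/n)$. For $S\subseteq\Delta$, let $P_S$ be the orthogonal projection onto the span of $\{\chi_d:d\in\pm S\}$. Put $a_0=0$, $a_d=-1$ for $d\in\pm D$, and $a_d=1$ for all other $d\in\Z_n$. Thus $a_d=a_{-d}$, and $(a_d)_{d\in\Delta}$ are independent fair signs. Define $K$ by $K\chi_d=a_d\chi_d$. Both $P_S$ and $K$ preserve real functions, and
\begin{equation}\label{eq:K}
 u-Ku=\avg u+2P_Du,\qquad \norm{Ku}_2^2=\norm u_2^2-\avg u^2.
\end{equation}
Finally, let
\[
 \psi=\sqrt n\,\ind_{\{0\}}=\frac1{\sqrt n}\sum_{d\in\Z_n}\chi_d,
 \qquad\text{so that}\qquad
 \norm\psi_2=1,\quad \inner f\psi=\frac{f(0)}{\sqrt n}.
\]
\end{setup}

\section{The Fourier linear program}\label{sec:lp}

In this section, we record the easy direction of the reduction to a linear program \cite{MMP19,BBDFKK25}. We allow an arbitrary objective function, because the recursion of Section~\ref{sec:sprinkling} changes it. For $S\subseteq\Delta$, define
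\begin{equation}\label{eq:m}
 m_S(g)=\max\bigl\{\inner yg:\ y\geq0,\ \avg y=1,\ P_Sy=0\bigr\}.
\end{equation}
The feasible set is compact and contains $y=1$. Hence $m_S(g)$ is finite. It is nondecreasing, subadditive and positively homogeneous in $g$, and nonincreasing in $S$. In particular, for a $p$-random set $S$, the mean $\E m_S(g)$ is nonincreasing in $p$.

\begin{prop}[Properties of the linear program]\label{prop:lp}
For all $S\subseteq\Delta$, all functions $g,h$ and all $c\in\R$,
\begin{align}
 m_S(c+P_Sh+g)&=c+m_S(g),\label{eq:shift}\\
 m_S(g)&\leq m_S(\abs g^3)^{1/3},\label{eq:jensen}\\
 \theta(G_S)&\leq\sqrt n\,m_S(\psi).\label{eq:theta-m}
\end{align}
\end{prop}

\begin{proof}
A feasible $y$ is a probability density orthogonal to $P_Sh$. This gives \eqref{eq:shift}, and Jensen's inequality gives \eqref{eq:jensen}. Let $X$ be feasible in \eqref{eq:sdp} for $G_S$, and put $y=\sum_{i,j}X_{ij}\chi_i\overline{\chi_j}$. The three constraints on $X$ give $y\geq0$, $\avg y=1$ and $P_Sy=0$, respectively. Since $\sum_{i,j}X_{ij}=y(0)=\sqrt n\inner y\psi$, we obtain \eqref{eq:theta-m}.
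\end{proof}

\section{Sprinkling and approximate certificates}\label{sec:sprinkling}

In this section, we bound $\E m_D(\psi)$ in terms of an approximate certificate. Every estimate holds for each $n$, with an absolute constant.

\begin{lem}[Sampling a Fourier series]\label{lem:sample}
Let $h$ be a deterministic function with $\avg h=0$, and let $S$ be $p$-random, where $0<p\leq1$. Then
\[
 \E\norm{h-p^{-1}P_Sh}_6\leq5\sqrt{\frac{1-p}p}\,\norm h_2.
\]
\end{lem}

\begin{proof}
Put $h_d=P_{\{d\}}h$ and $\zeta_d=1-p^{-1}\ind_{\{d\in S\}}$, so that $h-p^{-1}P_Sh=\sum_{d\in\Delta}\zeta_dh_d$. The $\zeta_d$ are independent and centered, with variance $(1-p)/p$. Each $h_d$ involves at most two characters, so $h_d(k)^2\leq2\norm{h_d}_2^2$ for all $k$.

Let $\varepsilon_d$ be new independent fair signs. Apply the symmetrization inequality, and then, conditionally on $S$ and at each $k$, Khintchine's inequality $\E(\sum\varepsilon_db_d)^6\leq15(\sum b_d^2)^3$. Together with Jensen's inequality, this gives
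\[
 \E\Bigl\lVert\sum_d\zeta_dh_d\Bigr\rVert_6
 \leq2\,\E\Bigl\lVert\sum_d\varepsilon_d\zeta_dh_d\Bigr\rVert_6
 \leq2\cdot15^{1/6}\,\E\Bigl(2\sum_d\zeta_d^2\norm{h_d}_2^2\Bigr)^{1/2}
 \leq5\sqrt{\frac{1-p}p}\,\norm h_2.\qedhere
\]
\end{proof}

\begin{prop}[Deterministic objectives]\label{prop:fixed-objective}
Let $g$ be a deterministic function, and let $S$ be $p$-random, where $0<p\leq1$. Then
\[
 \E m_S(g)\leq64\,p^{-3/4}\norm g_2
 \qquad\text{and}\qquad
 \E m_S(g)\leq4\,p^{-1/4}\norm g_6.
\]
\end{prop}

\begin{proof}
Fix $n$, and let $M_p$ be the least constant such that $\E m_S(g)\leq M_p\norm g_2$ for all $g$. Since $m_S(1)=1$ and $m_S(g)\leq\max g\leq\sqrt n\norm g_2$, we have $1\leq M_p\leq\sqrt n$. By \eqref{eq:jensen} and Jensen's inequality,
\begin{equation}\label{eq:L6}
 \E m_S(g)\leq\bigl(\E m_S(\abs g^3)\bigr)^{1/3}\leq M_p^{1/3}\norm g_6.
\end{equation}
Both assertions therefore follow from $M_p\leq64p^{-3/4}$.

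Let $p\leq1/2$, and let $S,S'$ be independent $p$-random sets. Given $g$ with $\norm g_2\leq1$, put $h=g-\avg g$ and $z=h-p^{-1}P_Sh$. By \eqref{eq:shift},
\[
 m_{S\cup S'}(g)=\avg g+m_{S\cup S'}(z)\leq1+m_{S'}(z).
\]
The function $z$ is independent of $S'$. Average over $S'$ using \eqref{eq:L6}, and then over $S$ using Lemma~\ref{lem:sample}. The union $S\cup S'$ is $p'$-random for some $p'\leq2p$, so
\[
 M_{2p}\leq1+5p^{-1/2}M_p^{1/3}\leq6p^{-1/2}M_p^{1/3}.
\]
Consequently,
\[
 (2p)^{3/4}M_{2p}\leq12\bigl(p^{3/4}M_p\bigr)^{1/3}\qquad(0<p\leq1/2).
\]
Thus the finite number $\Lambda=\sup_{0<p\leq1}p^{3/4}M_p$ satisfies $\Lambda\leq12\Lambda^{1/3}$, and $\Lambda\leq12^{3/2}<64$.
\end{proof}

The choice $g=\psi$ and $p=1/2$ already gives $\E\theta(G_n)=O(\sqrt n)$. For the sharp constant, we apply the proposition only to the error in a certificate. That error depends on $D$, and sprinkling provides the missing independence.

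\begin{prop}[Repair of an approximate certificate]\label{prop:repair}
Let the number $c$ and the functions $h,e$ depend arbitrarily on $D$. Assume that, for every value of $D$,
\[
 \psi\leq c+h+e,\qquad P_Dh=h.
\]
Then, for $0<\delta\leq1/4$,
\[
 \E m_D(\psi)\leq\E c+40\,\delta^{1/4}\,\E\norm h_2+64\,\delta^{-3/4}\,\E\norm e_2.
\]
\end{prop}

\begin{proof}
Let $R$ be $(1-2\delta)$-random and let $S$ be $\delta$-random, with $D,R,S$ independent. The set $D'=(D\cap R)\cup S$ is $p$-random for some $p\leq\frac12(1-2\delta)+\delta=\frac12$. Hence $\E m_D(\psi)\leq\E m_{D'}(\psi)$.

The function $h'=(1-2\delta)^{-1}P_Rh$ satisfies $P_{D'}h'=h'$. By \eqref{eq:shift}, monotonicity and subadditivity,
\[
 m_{D'}(\psi)\leq c+m_{D'}(h-h'+e)\leq c+m_S(h-h')+m_S(e).
\]
Neither $h-h'$ nor $e$ depends on $S$. By Proposition~\ref{prop:fixed-objective}, the average of the right side over $S$ is at most
\[
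 c+4\delta^{-1/4}\norm{h-h'}_6+64\delta^{-3/4}\norm e_2.
\]
By Lemma~\ref{lem:sample}, the average of $\norm{h-h'}_6$ over $R$ is at most $5\sqrt{2\delta/(1-2\delta)}\,\norm h_2\leq10\sqrt\delta\,\norm h_2$. Averaging over $D$ finishes the proof.
\end{proof}

\section{Tree fields and the Wick formula}\label{sec:trees}

In this section, we compute the limiting joint moments of the tree fields of \cite{CHHWY26} and of their analogues for forests. The forests are fixed as $n\to\infty$, and implied constants depend only on them.

\begin{defn}[Forests, flows and their fields]
A \emph{forest} is a nonempty finite rooted forest in which no vertex has exactly one child. A \emph{tree} is a connected forest, and the one-vertex tree is denoted by $\bullet$. Let $F$ be a forest with vertex set $V$ and with $L$ leaves, that is, childless vertices.

A \emph{flow} on $F$ is a vector $x\in\Z_n^V$ whose value at each nonleaf vertex is the sum of its values at the children. The leaf values are free, so there are $n^L$ flows. We have $x_v=\ell_v(x)$, where the integer linear form $\ell_v$ is the sum of the leaf variables at or below $v$. These forms are nonzero and pairwise distinct.

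A flow is \emph{admissible} if the $2\abs V$ residues $\pm x_v$ are distinct. The \emph{label} of $v$ is then the distance $d\in\Delta$ with $x_v=\pm d$. Let $s(x)$ be the sum of the values at the roots, let $a^x=\prod_{v\in V}a_{x_v}$, and put
\[
 Z_F=n^{-L/2}\sum_{x\text{ admissible}}a^x\chi_{s(x)}.
\]
The symmetry $x\mapsto-x$ shows that $Z_F$ is real.
\end{defn}

\begin{lem}[Counting and grafting]\label{lem:basic}
Let $F$ be a forest with $L$ leaves.
\begin{enumerate}
\item[(a)] A system of linear congruences modulo $n$ in $L$ unknowns, whose coefficient matrix is a fixed integer matrix of rank $r$ over $\Q$, has $O(n^{L-r})$ solutions, uniformly in the right side. In particular, only $O(n^{L-1})$ flows on $F$ are not admissible.
\item[(b)] For every deterministic set $\cX$ of admissible flows on $F$ and every $k\in\Z_n$,
\[
 \E\Bigl\lvert\sum_{x\in\cX}a^x\chi_{s(x)}(k)\Bigr\rvert^2=O(\abs{\cX}).
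\]
In particular, $\E Z_F(k)^2=O(1)$.
\item[(c)] Suppose that $F$ has at least two components, and let $T$ be the tree obtained by making their roots the children of a new root. Then $\E\norm{KZ_F-Z_T}_2^2=O(1/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose an $r\times r$ submatrix with determinant $t\neq0$, and fix the other $L-r$ unknowns. Multiplication by the adjugate determines $t$ times each remaining unknown, which leaves at most $\abs t$ values for it. A flow that is not admissible is a zero of one of the nonzero forms $2\ell_v$ and $\ell_v\pm\ell_w$, $v\neq w$.

(b) The expectation $\E a^xa^{x'}$ is one if $x$ and $x'$ have the same label set, and zero otherwise. At most $\abs V!\,2^{\abs V}$ flows have a given label set.

(c) Identify the flows on $F$ and on $T$ by giving the new root the value $s(x)$. The operator $K$ multiplies $a^x\chi_{s(x)}$ by $a_{s(x)}$, which is the factor belonging to the new root. Hence
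\[
 KZ_F-Z_T=n^{-L/2}K\sum_{x\in\cX}a^x\chi_{s(x)},
\]
where $\cX$ consists of the flows admissible on $F$ but not on $T$. By (a), $\abs{\cX}=O(n^{L-1})$. Since $K$ does not increase the $L^2$ norm, (b) gives the claim.
\end{proof}

\begin{lem}[Covariances]\label{lem:cov}
For any trees $T,T'$, there is a number $\gamma(T,T')$, independent of $n$ and $k$, such that
\[
 \E[Z_T(k)Z_{T'}(k)]=\gamma(T,T')+O(n^{-1/2})\qquad\text{whenever }2k\neq0\text{ in }\Z_n.
\]
\end{lem}

\begin{proof}
Let the trees have $L,L'$ leaves and roots $o,o'$. The expectation equals $n^{-(L+L')/2}\sum\chi_{x_o+x'_{o'}}(k)$, summed over admissible flows $x,x'$ with the same label set. There are $O(n^{\min(L,L')})$ such pairs, so we may take $\gamma=0$ if $L\neq L'$.

Let $L=L'$. Each pair satisfies $x'_w=\sigma_wx_{\beta(w)}$ for a unique bijection $\beta\colon V(T')\to V(T)$ and unique signs $\sigma_w$. Fix $(\beta,\sigma)$. The requirement that $x'$ be a flow is a homogeneous integer system in the leaf values of $x$. If its rank is positive, then $(\beta,\sigma)$ contributes $O(1/n)$ by Lemma~\ref{lem:basic}(a). Otherwise every admissible $x$ occurs, and the contribution is
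\[
 n^{-L}\sum_{\text{all flows }x}\chi_{\ell(x)}(k)+O(1/n),\qquad \ell=\ell_o+\sigma_{o'}\ell_{\beta(o')}.
\]
The form $\ell$ has coefficients in $\{0,1,2\}$. Since $2k\neq0$, the main term is one if $\ell$ is the zero form, and zero otherwise. In each case it depends on neither $n$ nor $k$.
\end{proof}

\begin{lem}[Rank inequality]\label{lem:rank}
Let $T$ be a tree with $L$ leaves. For $A\subseteq V(T)$, let $\rank A$ be the dimension of the rational span of $\{\ell_v:v\in A\}$. If $A\cup B=V(T)$, then $\rank A+\rank B\geq L$. The inequality is strict if $A$ and $B$ are both nonempty.
\end{lem}

\begin{proof}
The two spans add up to $\Q^L$, because every leaf lies in $A$ or $B$. For strictness, we need a nonzero form in both spans. This is clear if $A\cap B\neq\varnothing$. Otherwise, since $T$ is connected, some vertex $v$ has a child on the other side, say with $v\in A$. Summing over the children $w$ of $v$, we find
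\[
 \ell_v-\sum_{w\in A}\ell_w=\sum_{w\in B}\ell_w\neq0.\qedhere
\]
\end{proof}

\begin{prop}[Wick formula]\label{prop:wick}
Let $F_1,\ldots,F_q$ be forests, and list all their components as $T_1,\ldots,T_r$. Then
\begin{equation}\label{eq:wick}
 \lim_{n\to\infty}\E\avg{Z_{F_1}\cdots Z_{F_q}}=\sum_{\cM}\prod_{\{i,j\}\in\cM}\gamma(T_i,T_j),
\end{equation}
where $\cM$ ranges over the perfect matchings of $\{1,\ldots,r\}$ that never pair two components of the same forest.
\end{prop}

\begin{proof}
Let $T_i$ have $L_i$ leaves, and put $L=\sum_iL_i$. Consider tuples $(x^1,\ldots,x^r)$, where $x^i$ is an admissible flow on $T_i$. Call a tuple \emph{even} if every label occurs in it an even number of times. Expanding the product gives
\begin{equation}\label{eq:expand}
 \E[Z_{F_1}(k)\cdots Z_{F_q}(k)]=n^{-L/2}\sum\chi_{s(x^1)+\cdots+s(x^r)}(k),
\end{equation}
summed over the even tuples in which components of the same forest share no label. In an even tuple, every vertex shares its label with a vertex of another tree. Call an even tuple \emph{tangled} if some tree shares labels with at least two other trees.

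\smallskip
\noindent\textbf{Step 1. There are $O(n^{(L-1)/2})$ tangled tuples.}
Fix which vertices have equal labels. There are $O(1)$ such patterns; let $\nu$ be the number of tuples with a given tangled pattern. Reorder the trees so that some tree shares a label with an earlier tree and also with a later one. Let $A_i$ be the set of vertices of $T_i$ whose label occurs in an earlier tree, and $B_i$ the set of those whose label occurs in a later tree. Then $A_i\cup B_i=V(T_i)$ for every $i$, and both sets are nonempty for some $i$. Lemma~\ref{lem:rank} gives
\[
 \sum_i(\rank A_i+\rank B_i)\geq L+1.
\]

Choose the flows from first to last. The earlier flows determine $x^i$ on $A_i$ up to signs, so Lemma~\ref{lem:basic}(a) leaves $O(n^{L_i-\rank A_i})$ choices for $x^i$. Choosing them from last to first gives the same bound with $B_i$. Thus
\[
 \nu=O\bigl(n^{L-\sum_i\rank A_i}\bigr)
 \qquad\text{and}\qquad
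 \nu=O\bigl(n^{L-\sum_i\rank B_i}\bigr).
\]
Multiplying the two bounds yields $\nu^2=O(n^{L-1})$.

\smallskip
\noindent\textbf{Step 2. The remaining tuples factor.}
In an even tuple that is not tangled, the trees form pairs with equal label sets, and different pairs have disjoint label sets. Such a tuple occurs in \eqref{eq:expand} exactly when this pairing is one of the matchings $\cM$ in \eqref{eq:wick}. For a fixed $\cM$, dropping the disjointness of different pairs adds only tangled tuples, and makes the sum factor over the pairs. By Step~1, uniformly in $k$,
\[
 \E[Z_{F_1}(k)\cdots Z_{F_q}(k)]=\sum_{\cM}\prod_{\{i,j\}\in\cM}\E[Z_{T_i}(k)Z_{T_j}(k)]+O(n^{-1/2}).
\]
Now average over $k$ and apply Lemma~\ref{lem:cov}. At most two values of $k$ satisfy $2k=0$, and they contribute $O(1/n)$ by Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Gaussian closure and the damped fixed point}\label{sec:fixed}

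In this section, we construct the certificate to which Proposition~\ref{prop:repair} will be applied. We first show that the closed span of the tree fields is invariant under $f\mapsto K\abs f$.

\begin{defn}[Closed span of the tree fields]
A \emph{field} is a sequence $f=(f_n)$ of real functions on $\Z_n$, each determined by the corresponding set $D$. We suppress the index $n$ and put
\[
 \norm f_*=\limsup_{n\to\infty}\bigl(\E\norm f_2^2\bigr)^{1/2}.
\]
Let $\cG$ be the linear space of fields that can be approximated arbitrarily well in $\norm\cdot_*$ by finite sums $\sum_Tb_TZ_T$, where the trees $T$ and the real numbers $b_T$ are deterministic and independent of $n$. This space is closed under limits in $\norm\cdot_*$.
\end{defn}

\begin{prop}[Gaussian closure]\label{prop:closure}
Every $f\in\cG$ satisfies
\[
 \text{\rm(a)}\ \ \E\abs{\inner f\psi}\to0,\qquad
 \text{\rm(b)}\ \ \E\norm f_1\to\sqrt{2/\pi}\,\norm f_*,\qquad
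 \text{\rm(c)}\ \ K\abs f\in\cG.
\]
\end{prop}

\begin{proof}
The maps $f\mapsto\inner f\psi$, $f\mapsto\norm f_1$ and $f\mapsto K\abs f$ are $1$-Lipschitz for $\norm\cdot_2$. Hence all three assertions pass to limits in $\norm\cdot_*$, and we may assume that $f=\sum_Tb_TZ_T$ is a finite sum. They are trivial if $\norm f_*=0$. By scaling and Proposition~\ref{prop:wick}, we may thus assume that
\begin{equation}\label{eq:unit}
 \norm f_*^2=\sum_{T,T'}b_Tb_{T'}\gamma(T,T')=1.
\end{equation}
Lemma~\ref{lem:basic}(b) gives $\E f(0)^2=O(1)$, which proves (a).

\smallskip
\noindent\textbf{Step 1. Forests represent Hermite polynomials.}
Let $N$ be a standard normal variable, and define the Hermite polynomials by $\exp(tN-t^2/2)=\sum_r\He_r(N)t^r/r!$. For $r\geq1$, put
\[
 f^{[r]}=\sum_{T_1,\ldots,T_r}b_{T_1}\cdots b_{T_r}Z_{T_1\sqcup\cdots\sqcup T_r},
\]
so that $f^{[1]}=f$. We claim that
\begin{equation}\label{eq:hermite}
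 \lim_{n\to\infty}\E\avg{f^{[r_1]}\cdots f^{[r_q]}}=\E[\He_{r_1}(N)\cdots\He_{r_q}(N)].
\end{equation}
Indeed, take disjoint blocks of sizes $r_1,\ldots,r_q$. Both sides count the perfect matchings of their union with no pair inside a block. For the left side, this follows from \eqref{eq:wick} and \eqref{eq:unit}. For the right side, it is the classical diagram formula, obtained by comparing coefficients in
\[
 \E\prod_j\exp(t_jN-t_j^2/2)=\prod_{i<j}\exp(t_it_j).
\]
Expand $(\He_r(f)-f^{[r]})^2$ as a polynomial in $f^{[1]}$ and $f^{[r]}$, and apply \eqref{eq:hermite} to each term. Since $\He_1(N)=N$, we get
\begin{equation}\label{eq:wick-power}
 \norm{\He_r(f)-f^{[r]}}_*^2=\E\bigl(\He_r(N)-\He_r(N)\bigr)^2=0.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Polynomials approximate the absolute value.}
Taking every $r_j=1$ in \eqref{eq:hermite} shows that the moments of $f(k)$, with $k$ uniform and independent of $D$, converge to those of $N$. By the method of moments and uniform integrability,
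\begin{equation}\label{eq:test}
 \E\avg{\varphi(f)}\to\E\varphi(N)
\end{equation}
for every continuous $\varphi$ of polynomial growth. The choice $\varphi(t)=\abs t$ proves (b).

Let $\eta>0$. The Hermite polynomials form an orthogonal basis of Gaussian $L^2$, and $\abs t$ is even. So some finite linear combination $H$ of $\He_0,\He_2,\He_4,\ldots$ satisfies $\E(\abs N-H(N))^2\leq\eta^2$. By \eqref{eq:test},
\[
 \bigl\lVert K\abs f-KH(f)\bigr\rVert_*\leq\bigl\lVert\abs f-H(f)\bigr\rVert_*\leq\eta.
\]
The operator $K$ annihilates $\He_0(f)=1$. For $r\geq2$, Lemma~\ref{lem:basic}(c) gives $Kf^{[r]}\in\cG$, and then \eqref{eq:wick-power} gives $K\He_r(f)\in\cG$. Thus $KH(f)\in\cG$. Letting $\eta\downarrow0$ proves (c).
\end{proof}

\begin{prop}[Certificate from the damped fixed point]\label{prop:certificate}
For every fixed $0<\delta<1$, there is a field $u$ such that, for all $n$ and $D$,
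\begin{equation}\label{eq:certificate}
 \psi\leq\avg u+2P_Du+\delta Ku,
\end{equation}
and such that
\begin{equation}\label{eq:u-bounds}
 \limsup_{n\to\infty}\E\avg u\leq1,\qquad \limsup_{n\to\infty}\E\norm u_2\leq3.
\end{equation}
\end{prop}

\begin{proof}
For each $n$ and $D$, the map $\Phi(g)=(1-\delta)K(\psi+\abs g)$ contracts $L^2$ distances by the factor $1-\delta$. Let $f$ be its fixed point, and put $u=\psi+\abs f$. Then $f=(1-\delta)Ku$, so
\[
 \psi=u-\abs f\leq u-f=(u-Ku)+\delta Ku.
\]
By the first identity in \eqref{eq:K}, this is \eqref{eq:certificate}.

We next check that $f\in\cG$. The functions $K\psi$ and $Z_\bullet$ coincide for odd $n$, and differ by $\pm n^{-1/2}\chi_{n/2}$ for even $n$. Hence $K\psi\in\cG$. By Proposition~\ref{prop:closure}(c) and induction, every iterate $\Phi^t(0)$ lies in $\cG$. Since $\norm{\Phi(0)}_2\leq1$, we have $\norm{f-\Phi^t(0)}_2\leq(1-\delta)^t/\delta$ for all $n$ and $D$. Therefore $f\in\cG$.

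The second identity in \eqref{eq:K} and the inequality $\norm f_2\leq\norm{Ku}_2$ give
\[
 \avg u^2\leq\norm u_2^2-\norm f_2^2=1+2\abs{\inner f\psi}.
\]
It follows that $\norm f_1\leq\avg u\leq1+\abs{\inner f\psi}$. Proposition~\ref{prop:closure}(a) now gives the first bound in \eqref{eq:u-bounds}, and part (b) then gives $\norm f_*\leq\sqrt{\pi/2}<2$. The second bound follows because $\norm u_2\leq1+\norm f_2$.
\end{proof}

\section{Expectation asymptotics}\label{sec:end}

It remains to repair the certificate and let the damping tend to zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\delta\leq1/4$, and let $u$ be given by Proposition~\ref{prop:certificate}. Apply Proposition~\ref{prop:repair} with the same $\delta$ and with
\[
 c=\avg u,\qquad h=2P_Du,\qquad e=\delta Ku.
\]
Here $\norm h_2\leq2\norm u_2$ and $\norm e_2\leq\delta\norm u_2$. Together with \eqref{eq:theta-m}, this yields
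\[
 \frac{\E\theta(G_n)}{\sqrt n}\leq\E\avg u+144\,\delta^{1/4}\,\E\norm u_2.
\]
By \eqref{eq:u-bounds}, the upper limit of the left side is at most $1+432\,\delta^{1/4}$. Since $\delta$ can be arbitrarily small, it is at most one.

For the lower bound, we argue as in \cite{BBDFKK25}. A vertex-transitive graph $G$ on $n$ vertices and its complement satisfy $\theta(G)\theta(\overline G)=n$ \cite[Theorem~8]{Lov79}. The graphs $G_n$ and $\overline{G_n}$ have the same law, so the arithmetic--geometric mean inequality gives
\[
 \E\theta(G_n)=\E\,\frac{\theta(G_n)+\theta(\overline{G_n})}2\geq\sqrt n.\qedhere
\]
\end{proof}

\end{document}
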